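\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\A}{{\mathcal A}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\DD}{{\mathcal D}}

\title[Hypercontractivity in semilinear problems]
{Hypercontractivity in semilinear problems by pointwise domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semilinear parabolic equations, unbounded coefficients, evolution
systems of measures, logarithmic Sobolev inequalities, hypercontractivity}
\subjclass[2020]{35K58, 37L15}

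\begin{document}

\begin{abstract}
We give a short proof of the hypercontractivity theorem of Addona, Angiuli and
Lorenzi for nonautonomous semilinear parabolic equations with unbounded
coefficients. The nonlinear evolution operator is bounded pointwise in terms of
the linear one, and the theorem follows by choosing one exponent. Three
assumptions of the original theorem are removed and the exponential rate is
improved to the optimal one. The contribution of the source term, which needs a
correction when the rate is negative, is obtained in its sharp form.
Supercontractivity, ultraboundedness and stability follow from the same bound.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main results of
\cite{AAL}. Let $I$ be $\R$ or an open right halfline and let
\[
(\A(t)\zeta)(x)={\rm Tr}(Q(t,x)D^2\zeta(x))+\langle b(t,x),\nabla\zeta(x)\rangle,
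\qquad t\in I,\ x\in\Rd,
\]
be uniformly elliptic operators, whose coefficients may be unbounded. Given
$s\in I$, we look at the Cauchy problem
\begin{equation}\label{pb}
\begin{cases}
D_tu=\A(t)u+\psi_u &\text{in }(s,+\infty)\times\Rd,\\
u(s,\cdot)=f &\text{in }\Rd,
\end{cases}
\end{equation}
with $\psi_u(t,x)=\psi(t,x,u(t,x),\nabla u(t,x))$. The function $\psi$ is
Lipschitz continuous in its last two arguments and obeys the one-sided bound
\begin{equation}\label{sign}
u\,\psi(t,x,u,v)\le\xi_0|u|+\xi_1u^2+\xi_2|u||v|.
\end{equation}
We write $\NN(t,s)f$ for the solution at time $t$, and $G(t,s)f$ for the
solution when $\psi=0$. The relevant $L^p$-spaces are those of an \emph{evolution
system of measures}, that is, of probability measures $\mu_t$ such that
\begin{equation}\label{inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad f\in C_b(\Rd),\ I\ni s<t.
\end{equation}

By a theorem of Gross \cite{Gross}, logarithmic Sobolev inequalities imply
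hypercontractivity. This was carried over to $G(t,s)$ in \cite{ALL}, and stronger
summability properties were studied in \cite{AngLor} (see \cite{CT} for evolving
manifolds). Nonlinearities $\psi=\psi(t,u)$ vanishing at $u=0$ were treated in
\cite{AngLun}. The general case is \cite[Theorem 4.5]{AAL}: if the measures
$\mu_t$ satisfy a logarithmic Sobolev inequality, then $\NN(t,s)$ maps
$L^p(\Rd,\mu_s)$ into $W^{1,p_\gamma(t)}(\Rd,\mu_t)$, where $\gamma>1$ is a free
parameter and $p_\gamma(t)$ grows exponentially with $t-s$. The proof given
there, the only one we know of, differentiates the $L^{p_\gamma(t)}$-norm of a
regularized and cut-off solution. The moving exponent, the moving measure, the
nonlinearity and the cut-off errors are all handled in one computation, and the
solution must first be shown to be classical.

We separate these difficulties. Completing a square, we show that for every $m>1$
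\begin{equation}\label{dom}
|\NN(t,s)f|\le e^{\omega(m)(t-s)}\big(G(t,s)|f|^m\big)^{1/m}+\xi_0E(t-s)
\end{equation}
pointwise in $\Rd$, where
\begin{equation}\label{omega}
\omega(m)=\xi_1+\frac{\xi_2^2}{4\kappa_0(m-1)},\qquad
E(\tau)=\int_0^\tau e^{\xi_1r}dr,
\end{equation}
and $\kappa_0$ is the ellipticity constant. Thus any $L^{p/m}$-$L^{q/m}$ bound for
$G(t,s)$ gives an $L^p$-$L^q$ bound for $\NN(t,s)$. For $m=p-(p-1)/\gamma$, the
exponent of Gross becomes exactly $p_\gamma(t)$.

Both \eqref{dom} and the hypercontractivity of $G(t,s)$ are deduced from one chain
rule inequality, Lemma \ref{chain}. Its proof truncates by composition with a
convex function, so that the second-order error has a sign and can be dropped.
For this reason the growth conditions on $Q$ and $b$ and the second Lyapunov
function used in \cite{AAL} are not needed. The lemma applies to mild solutions,
which makes the H\"older continuity of $\psi$ in $x$ and the regularity theory
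for \eqref{pb} unnecessary too. We rely on the basic theory of $G(t,s)$ in
\cite{KLL}, recalled in Section \ref{sec2}. Everything else, including the
solvability of \eqref{pb} and the linear hypercontractivity, is proved here.

The ingredients have predecessors. For linear systems coupled at first order, a
pointwise bound by $G(t,s)|f|^m$ was proved in \cite{AALT} for $m=2$ and in
\cite[Proposition 2.8]{ALP} for other exponents. In \cite{ALP} it is used to
transfer $L^p$-$L^q$ estimates with respect to the Lebesgue measure. The same
absorption of the gradient term underlies the a priori estimates for backward
stochastic equations in \cite{BDHPS}. Lemma \ref{chain} is an analytic substitute
for It\^o's formula, and compositions with the Lyapunov function already appear
in \cite[Section 3]{KLL}. Our contribution is to show that these devices give the
results of \cite{AAL} with little computation.

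The main result is Theorem \ref{main}. Remark \ref{compare} compares it with the
statement in \cite{AAL}, whose first estimate is false as printed when the
exponential rate is negative and $\xi_0>0$. The remaining subsections and Section
\ref{sec5} derive supercontractivity, ultraboundedness and stability from
\eqref{dom}.

\subsection*{Notations}
The subscript $b$ means that functions and their derivatives are bounded.
$C^{j,k}$ refers to $j$ continuous derivatives in time and $k$ in the other
variables. We write $u(t)$ for $u(t,\cdot)$, $\nabla$ for the spatial gradient and
$\|\cdot\|_{p,t}$ for the norm of $L^p(\Rd,\mu_t)$. By $\DD$ we denote the set of
functions in $C^1_b(\Rd)$ with positive infimum. Whenever times $s<t$ in $I$ are
given, $\tau=t-s$. Results in \cite{AAL,ALP,KLL} are numbered as in the arXiv
versions.

\section{Assumptions and preliminary results}\label{sec2}

Hypotheses \ref{base} and \ref{gradhyp} are in force in the whole paper.

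\begin{hyp}\label{base}
\begin{enumerate}[\rm (i)]
\item The entries of $Q$ and $b$ are in
$C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$;
\item $Q$ is symmetric and $\langle Q\xi,\xi\rangle\ge\kappa_0|\xi|^2$ in
$I\times\Rd$ for all $\xi\in\Rd$, with $\kappa_0>0$;
\item $\A(t)\varphi\le a-c\varphi$ for all $t\in I$, where $a,c>0$ and
$0\le\varphi\in C^2(\Rd)$ tends to $+\infty$ at infinity.
\end{enumerate}
\end{hyp}

Under these conditions the following facts are proved in \cite{KLL} (Theorem 2.2,
Proposition 2.4, Section 3, in particular Lemma 3.2, and Theorem 5.4).
\begin{enumerate}[\rm (G1)]
\item The operators $G(t,s)$ are given by probability kernels $p(t,s,x,dy)$,
$G(s,s)$ is the identity and $G(t,r)G(r,s)=G(t,s)$. If $f\in C_b(\Rd)$, then
$(G(t,s)f)(x)$ is continuous in $(t,s,x)$ for $t\ge s$, and $u=G(\cdot,s)f$ is a
$C^{1,2}$ solution of $D_tu=\A u$ in $(s,+\infty)\times\Rd$.
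\item If $f\in C^2(\Rd)$ is constant outside a compact set, then
$D_rG(t,r)f=-G(t,r)\A(r)f$ pointwise.
\item There is an evolution system of measures which is tight, i.e.,
$\inf_{t\in I}\mu_t(\{|x|\le R\})\to1$ as $R\to+\infty$.
\end{enumerate}
We fix any such system. Through the kernels, $G(t,s)$, the evolution law and
\eqref{inv} extend to Borel functions bounded from above or from below. By (G1)
the probability measure $\delta_r\otimes p(t,r,x,\cdot)$ is weakly continuous in
$r$. Together with \eqref{inv}, this shows that for $w\in C_b([s,t]\times\Rd)$
\begin{equation}\label{cont}
r\mapsto(G(t,r)w(r))(x)\quad\text{and}\quad r\mapsto\int_{\Rd}w(r)\,d\mu_r
\quad\text{are continuous in }[s,t].
\end{equation}

\begin{hypo}\label{gradhyp}
There are $p_0\in(1,2]$ and $\sigma\in\R$ such that
\begin{equation}\label{grad}
|\nabla G(t,s)f|\le e^{\sigma\tau}(G(t,s)|\nabla f|^{p_0})^{1/p_0},
\qquad f\in C^1_b(\Rd),\ I\ni s<t.
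\end{equation}
\end{hypo}

The standing assumptions \cite[Hypotheses 2.1]{AAL} consist of Hypotheses
\ref{base} and of conditions on $\nabla Q$ and $\nabla b$ which guarantee
\eqref{grad}, with the same $p_0$, by \cite[Theorem 4.5]{KLL}.

Like \cite{AAL}, we use two more known linear facts. Their short proofs are
recalled in the Appendix. First, each $\mu_t$ has a density which is locally
bounded away from zero, so that $W^{1,p}(\Rd,\mu_t)$ is complete. Second, for some
constant $C_0$,
\begin{equation}\label{smooth}
|\nabla G(t,s)f|\le\frac{C_0}{\sqrt{\min\{\tau,1\}}}(G(t,s)|f|^{p_0})^{1/p_0},
\qquad f\in C_b(\Rd),\ I\ni s<t.
\end{equation}

Let $f\in C_b(\Rd)$ and let $g$ be continuous in $(s,t]\times\Rd$, with
$\sqrt{r-s}\,\|g(r)\|_\infty$ bounded. By (G1), \eqref{smooth} and dominated
convergence, the function
\begin{equation}\label{duh}
u(r)=G(r,s)f+\int_s^rG(r,\rho)g(\rho)\,d\rho,\qquad r\in[s,t],
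\end{equation}
lies in $C_b([s,t]\times\Rd)\cap C^{0,1}((s,t]\times\Rd)$, and its gradient may be
computed under the integral sign.

\begin{lemm}\label{chain}
Let $u$ be given by \eqref{duh} with $g\in C_b([s,t]\times\Rd)$, and let
$\Phi\in C^{1,2}([s,t]\times\R)$ be convex in the second variable. Then
\begin{equation}\label{ito}
\Phi(t,u(t))\le G(t,s)\Phi(s,f)+\int_s^tG(t,r)H(r)\,dr,
\end{equation}
where, with the derivatives of $\Phi$ evaluated at $(r,u(r,x))$,
\[
H=\Phi_r+\Phi_u\,g-\kappa_0\Phi_{uu}|\nabla u|^2.
\]
If $g=0$, then $\R$ may be replaced by any closed interval containing the range
of $u$.
\end{lemm}

\begin{proof}
{\em Step 1.} Assume that $u$ is a $C^{1,2}$ solution of $D_ru=\A u+g$ in
$(s,t)\times\Rd$, as is the case when $g=0$. Then $w=\Phi(\cdot,u)$ is bounded,
$H$ is bounded from above and $(D_r-\A)w\le H$. Take a convex function
$\chi\in C^2(\R)$ which is constant near $-\infty$ and is the identity on
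$[\inf w-1,+\infty)$. In particular $0\le\chi'\le1$. The function
$w_\varepsilon=\chi(w-\varepsilon\varphi)$ is constant outside a compact subset
of $[s,t]\times\Rd$. Since $\chi''\ge0$ and $\A\varphi\le a$,
\[
(D_r-\A)w_\varepsilon\le\chi'(w-\varepsilon\varphi)(H+\varepsilon a)
=:H_\varepsilon.
\]
By (G2) and the product rule,
$D_r[G(t,r)w_\varepsilon(r)]\le G(t,r)H_\varepsilon(r)$ for $r\in(s,t)$.
Integrating, and using \eqref{cont} at the endpoints, we get
\[
w_\varepsilon(t)\le G(t,s)w_\varepsilon(s)+\int_s^tG(t,r)H_\varepsilon(r)\,dr.
\]
As $\varepsilon\to0^+$, we have $w_\varepsilon\to w$ boundedly and pointwise, and
$H_\varepsilon\to H$ pointwise with a uniform upper bound. Fatou's lemma gives
\eqref{ito}.

{\em Step 2.} In the general case put $r_k=s+k\tau/n$ and
$g_n(r)=G(r,r_k)g(r_k)$ for $r\in[r_k,r_{k+1})$. Define $u_n$ by \eqref{duh} with
$g_n$ in place of $g$. By the evolution law,
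\[
u_n(r)=G(r,r_k)u_n(r_k)+(r-r_k)G(r,r_k)g(r_k),\qquad r\in[r_k,r_{k+1}],
\]
so Step 1 applies to $u_n$ on each of these intervals. Applying $G(t,r_{k+1})$ to
the $k$-th inequality and summing over $k$, we obtain \eqref{ito} for
$(u_n,g_n)$. By \eqref{cont}, $g_n\to g$ boundedly and pointwise. Hence
$u_n\to u$ in the same sense and, by \eqref{smooth}, $\nabla u_n\to\nabla u$
pointwise. The corresponding functions $H_n$ therefore tend to $H$ pointwise with
a uniform upper bound, and Fatou's lemma applies again.
\end{proof}

\section{The semilinear problem}\label{sec3}

From now on we also assume the following.

\begin{hyp}\label{psi}
\begin{enumerate}[\rm (i)]
\item $\psi:I\times\Rd\times\R\times\Rd\to\R$ is continuous and, for some $L>0$,
$|\psi(t,x,u,v)-\psi(t,x,u',v')|\le L(|u-u'|+|v-v'|)$ for all values of the
arguments;
\item \eqref{sign} holds for some constants $\xi_0\ge0$ and $\xi_1,\xi_2\in\R$.
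\end{enumerate}
\end{hyp}

Dividing \eqref{sign} by $|u|$ and letting $u\to0^\pm$ gives
$|\psi(t,x,0,v)|\le\xi_0+\xi_2|v|$. Thus $|\psi(\cdot,\cdot,0,0)|\le\xi_0$, and
necessarily $\xi_2\ge0$. For $T>s$ and $p\in[p_0,+\infty]$ set
\[
[u]_p=\sup_{s<t\le T}\big(\|u(t)\|_{p,t}+\sqrt{t-s}\,\|\nabla u(t)\|_{p,t}\big),
\]
and let $Y$ be the Banach space of all
$u\in C_b([s,T]\times\Rd)\cap C^{0,1}((s,T]\times\Rd)$ with $[u]_\infty<+\infty$.
A \emph{mild solution} of \eqref{pb} in $[s,T]$ is a fixed point in $Y$ of the map
\[
(\Gamma_fu)(t)=G(t,s)f+\int_s^tG(t,r)\psi_u(r)\,dr.
\]
The next result is the usual contraction argument (compare
\cite[Section 3]{AAL}).

\begin{prop}\label{exist}
For $f\in C_b(\Rd)$, problem \eqref{pb} has a unique mild solution
$\NN(\cdot,s)f$ in every interval $[s,T]$, and $\NN(t,r)\NN(r,s)=\NN(t,s)$. For
$p_0\le p<+\infty$, $\NN(t,s)$ extends uniquely to a Lipschitz map from
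$L^p(\Rd,\mu_s)$ to $W^{1,p}(\Rd,\mu_t)$. Moreover, there are $\delta\in(0,1]$ and
$C_1>0$, depending only on $C_0$ and $L$, such that
\begin{equation}\label{last}
\|\nabla\NN(t,s)f\|_{q,t}\le\frac{C_1}{\sqrt h}
\big(\|\NN(t-h,s)f\|_{q,t-h}+\xi_0h\big)
\end{equation}
for $f\in C_b(\Rd)$, $q\in[p_0,+\infty]$ and $0<h\le\min\{\delta,\tau\}$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1]$ with $L(2+\pi C_0)\sqrt\delta\le1/2$. Let $T-s\le\delta$ and
$p\in[p_0,+\infty]$. By Jensen's inequality, \eqref{inv} and \eqref{smooth},
\[
\|G(t,r)\zeta\|_{p,t}\le\|\zeta\|_{p,r},\qquad
\|\nabla G(t,r)\zeta\|_{p,t}\le C_0(t-r)^{-1/2}\|\zeta\|_{p,r}
\]
for $\zeta\in C_b(\Rd)$ and $s\le r<t\le T$. Also
$\|\psi_u(r)-\psi_v(r)\|_{p,r}\le L(r-s)^{-1/2}[u-v]_p$ for $u,v\in Y$. Since
$\int_s^t(t-r)^{-1/2}(r-s)^{-1/2}dr=\pi$, we find
\[
[\Gamma_fu-\Gamma_gv]_p\le(1+C_0)\|f-g\|_{p,s}+\tfrac12[u-v]_p,\qquad
[\Gamma_00]_p\le(1+2C_0)\xi_0(T-s).
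\]
The case $p=+\infty$ shows that $\Gamma_f$ has a unique fixed point $u_f$. With
$C_1=2+4C_0$, the same inequalities give
\begin{equation}\label{short}
[u_f-u_g]_p\le C_1\|f-g\|_{p,s},\qquad
[u_f]_p\le C_1\big(\|f\|_{p,s}+\xi_0(T-s)\big).
\end{equation}
Since $\delta$ is independent of $s$ and $f$, solutions on overlapping intervals
of length $\delta$ patch together to a unique global one, and the evolution law
follows. Iterating the first estimate in \eqref{short} gives the Lipschitz bound,
and the extension follows by density. The second one, on the interval $[t-h,t]$,
gives \eqref{last}.
\end{proof}

\begin{rmk}\label{dens}
If $f_n\to f$ in $L^p(\Rd,\mu_s)$, then $\NN(t,s)f_n$ and its gradient converge
almost everywhere along a subsequence. By Fatou's lemma, it is therefore enough
to prove the $L^p$-$L^q$ estimates below for $f\in C_b(\Rd)$.
\end{rmk}

\section{Summability improving properties of the evolution operator}

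\subsection{The pointwise estimate}
Recall the functions $\omega$ and $E$ from \eqref{omega}.

\begin{prop}\label{propdom}
Estimate \eqref{dom} holds for all $f\in C_b(\Rd)$, $m>1$ and $I\ni s<t$.
\end{prop}

\begin{proof}
Let $u=\NN(\cdot,s)f$, $\lambda=\omega(m)-\xi_1$ and $\varepsilon>0$. The function
$\eta(z)=((z^+)^3+\varepsilon)^{1/3}$ is positive, nondecreasing, convex and of
class $C^2$, and $\eta'(z)=0$ for $z\le0$. We use Lemma \ref{chain} with
$g=\psi_u$ and
\[
\Phi(r,u)=e^{-m\lambda(r-s)}v^m,\qquad v=\eta(z),\qquad
z=e^{-\xi_1(r-s)}\big(u-\xi_0E(r-s)\big).
\]
Where $\eta'(z)\ne0$ we have $u>0$. There, $E'=1+\xi_1E$ and \eqref{sign} give
\[
z_r+z_u\psi_u=e^{-\xi_1(r-s)}(\psi_u-\xi_0-\xi_1u)\le\xi_2|\nabla z|.
\]
Note that $|\nabla v|=\eta'(z)|\nabla z|$. Dropping the term which contains
$\eta''\ge0$, we get
\[
H\le-me^{-m\lambda(r-s)}v^{m-2}
\big[\lambda v^2-\xi_2v|\nabla v|+\kappa_0(m-1)|\nabla v|^2\big].
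\]
The bracket equals $\big(\sqrt\lambda\,v-\sqrt{\kappa_0(m-1)}\,|\nabla v|\big)^2$,
so $H\le0$.

For $s'\in(s,t)$, $\psi_u$ is bounded and continuous in $[s',t]\times\Rd$, and the
lemma yields $\Phi(t,u(t))\le G(t,s')\Phi(s',u(s'))$. Let $s'\to s$, using
\eqref{cont}, and then let $\varepsilon\to0$. We obtain
$z(t)\le e^{\lambda\tau}(G(t,s)|f|^m)^{1/m}$, which is the required upper bound
for $u(t)$. The same bound holds for $-u(t)$, because $-\psi(t,x,-u,-v)$ also
satisfies Hypotheses \ref{psi}.
\end{proof}

\begin{coro}\label{transfer}
Let $p_0\le p<+\infty$ and $1<m\le p\le q\le+\infty$. If
$\|G(t,s)\zeta\|_{q/m,t}\le B\|\zeta\|_{p/m,s}$ for all $\zeta\in\DD$, then
\[
\|\NN(t,s)f\|_{q,t}\le B^{1/m}e^{\omega(m)\tau}\|f\|_{p,s}+\xi_0E(\tau),
\qquad f\in L^p(\Rd,\mu_s).
\]
\end{coro}

\begin{proof}
Let $f\in C_b(\Rd)$. The assumed bound extends to $\zeta=|f|^m$, which is a
bounded pointwise limit of functions in $\DD$. Now take the norm
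$\|\cdot\|_{q,t}$ in \eqref{dom}.
\end{proof}

\subsection{Hypercontractivity}
Given $K>0$ and $\nu\ge0$, we say that ${\rm LS}(K,\nu)$ holds if
\[
\int_{\Rd}\zeta^q\log\zeta\,d\mu_r\le
\frac1q\|\zeta\|_{q,r}^q\big(\log\|\zeta\|_{q,r}^q+\nu\big)
+Kq\int_{\Rd}\zeta^{q-2}|\nabla\zeta|^2d\mu_r
\]
for all $\zeta\in\DD$, $r\in I$ and $q>1$. Replacing $\zeta$ by its powers shows
that one value of $q$ gives all the others. With Lemma \ref{chain} at hand, the
argument of Gross \cite{Gross} needs no further approximation.

\begin{prop}\label{gross}
Assume ${\rm LS}(K,\nu)$. Let $p>1$ and $q(r)=1+(p-1)e^{\kappa_0(r-s)/K}$. Then
\[
\|G(t,s)\zeta\|_{q(t),t}\le e^{\nu(1/p-1/q(t))}\|\zeta\|_{p,s},
\qquad\zeta\in\DD.
\]
\end{prop}

\begin{proof}
Let $u=G(\cdot,s)\zeta$. Its values lie in $[\inf\zeta,\sup\zeta]$ and
$u(r)\in\DD$ by \eqref{grad}. The function $F(r)=\int_{\Rd}u(r)^{q(r)}d\mu_r$ is
positive, and continuous by \eqref{cont}. Apply Lemma \ref{chain} on
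$[r_1,r_2]\subset[s,t]$ with $g=0$ and $\Phi(r,u)=u^{q(r)}$, and integrate against
$\mu_{r_2}$. Since $Kq'=\kappa_0(q-1)$, \eqref{inv} and ${\rm LS}(K,\nu)$ give
\begin{align*}
F(r_2)-F(r_1)&\le\int_{r_1}^{r_2}\!\!\int_{\Rd}
\big[q'u^q\log u-\kappa_0q(q-1)u^{q-2}|\nabla u|^2\big]d\mu_r\,dr\\
&\le\int_{r_1}^{r_2}\frac{q'}{q}F\,(\log F+\nu)\,dr.
\end{align*}
Hence the continuous function $(\log F+\nu)/q$ has a nonpositive upper right Dini
derivative in $[s,t)$, and so it is nonincreasing. Comparing its values at $s$
and $t$ gives the claim.
\end{proof}

We come to the main result.

\begin{thm}\label{main}
Assume Hypotheses $\ref{base}$, $\ref{gradhyp}$, $\ref{psi}$ and ${\rm LS}(K,0)$.
For $p_0\le p<+\infty$, $\gamma>1$ and $I\ni s<t$ set
\[
p_\gamma(t)=p+\frac{p-1}{\gamma}\big(e^{\kappa_0(t-s)/K}-1\big),\qquad
\omega_{p,\gamma}=\xi_1+\frac{\gamma\,\xi_2^2}{4\kappa_0(p-1)(\gamma-1)}.
\]
If $f\in L^p(\Rd,\mu_s)$, then $\NN(t,s)f\in W^{1,p_\gamma(t)}(\Rd,\mu_t)$ and
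\begin{align}
\|\NN(t,s)f\|_{p_\gamma(t),t}&\le
e^{\omega_{p,\gamma}\tau}\|f\|_{p,s}+\xi_0E(\tau),\label{hyper}\\
\|\nabla\NN(t,s)f\|_{p_\gamma(t),t}&\le C\big(1+\tau^{-1/2}\big)
\big[e^{\omega_{p,\sqrt\gamma}\,\tau}\|f\|_{p,s}+\xi_0E(\tau)\big],
\label{hypergrad}
\end{align}
where $C$ depends only on $C_0$, $L$, $\xi_1$, $\kappa_0/K$ and $\gamma$.
\end{thm}

\begin{proof}
{\em Step 1.} Put $k=\kappa_0/K$ and $m=p-(p-1)/\gamma\in(1,p)$. Then
\[
\omega(m)=\omega_{p,\gamma},\qquad
\frac{p_\gamma(t)}{m}=1+\Big(\frac pm-1\Big)e^{k\tau}.
\]
By Proposition \ref{gross}, Corollary \ref{transfer} applies with $q=p_\gamma(t)$
and $B=1$. This is \eqref{hyper}.

{\em Step 2.} Let
$h=\min\{\delta,\,(1-\gamma^{-1/2})(1-e^{-k\tau})/k\}\in(0,\tau)$. From
$e^{-kh}\ge1-kh$ we get $e^{k(\tau-h)}-1\ge\gamma^{-1/2}(e^{k\tau}-1)$, that is,
$p_{\sqrt\gamma}(t-h)\ge p_\gamma(t)$. So \eqref{last}, followed by \eqref{hyper}
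at time $t-h$ with parameter $\sqrt\gamma$, gives
\[
\|\nabla\NN(t,s)f\|_{p_\gamma(t),t}\le\frac{C_1}{\sqrt h}
\big[e^{\omega_{p,\sqrt\gamma}(\tau-h)}\|f\|_{p,s}+\xi_0E(\tau)+\xi_0h\big].
\]
Since $h\le1$, we have $e^{-\omega_{p,\sqrt\gamma}h}\le e^{|\xi_1|}$ and
$h\le e^{|\xi_1|}E(\tau)$. Finally, $k/(1-e^{-k\tau})\le k+1/\tau$, so $h^{-1/2}$
is at most a constant times $1+\tau^{-1/2}$. This proves \eqref{hypergrad}.
\end{proof}

\begin{rmk}\label{compare}
(i) The assumptions of \cite[Theorem 4.5]{AAL} contain ours. (There,
\eqref{sign} and the logarithmic Sobolev inequality are required at times after
$s$, and we have used them only at such times.) We have not used Hypotheses
4.3(ii) and (iii) of that paper, nor the H\"older continuity of $\psi$ in $x$.

(ii) The rate in \cite{AAL} is
$\widetilde\omega_{p,\gamma}=\xi_1+4(\omega_{p,\gamma}-\xi_1)\ge\omega_{p,\gamma}$.
The two bounds stated there are
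\[
e^{\widetilde\omega_{p,\gamma}\tau}\big[\|f\|_{p,s}+\xi_0\tau\big]
\quad\text{and}\quad
c_0(\tau)e^{\widetilde\omega_{p,\sqrt\gamma}\,\tau}
\big[\|f\|_{p,s}+\xi_0\tau\big]+c_1(\tau)\xi_0,
\]
with $c_0,c_1$ continuous and blowing up at zero. The second bound always follows
from \eqref{hypergrad}, with $c_0(\tau)=C(1+\tau^{-1/2})$ and $c_1=c_0(1+E)$. The
first follows from \eqref{hyper} whenever
\begin{equation}\label{cond}
\xi_0E(\tau)\le\xi_0\tau e^{\widetilde\omega_{p,\gamma}\tau},
\end{equation}
and so for every $\tau$ if $\widetilde\omega_{p,\gamma}\ge0$ or $\xi_0=0$. When
\eqref{cond} fails, as it does for large $\tau$ if
$\widetilde\omega_{p,\gamma}<0<\xi_0$, the first bound is false: for
$\psi=\xi_0+\xi_1u$ and $f=0$ one has $\NN(t,s)f=\xi_0E(\tau)$. Thus Theorem
\ref{main} implies the statement of \cite{AAL} for all values of the parameters
for which that statement is true, and the term $\xi_0E(\tau)$ is optimal.

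(iii) The rate $\omega_{p,\gamma}$ in \eqref{hyper} cannot be lowered in general.
Let $\A=D_{xx}-xD_x$ in $\R$ and let $\mu_t$ be the standard Gaussian measure, so
that $\kappa_0=1$ and $K=1/2$ by \cite{Gross}. Take $\psi=\xi_1u+\xi_2v$,
$f(x)=e^{\theta x}$ and $m$ as in Step 1. Mehler's formula gives
\[
\log\frac{\|\NN(t,s)f\|_{p_\gamma(t),t}}{\|f\|_{p,s}}
=\xi_1\tau+\theta\xi_2(1-e^{-\tau})-\frac{\theta^2}{2}(m-1)(1-e^{-2\tau}).
\]
For $\theta=\xi_2/(2m-2)$ this equals $\omega_{p,\gamma}\tau+o(\tau)$ as
$\tau\to0^+$.
\end{rmk}

\subsection{Supercontractivity}
The next theorem contains \cite[Theorem 4.9]{AAL}.

\begin{thm}\label{super}
Assume that ${\rm LS}(K,\nu(K))$ holds for every $K>0$, with $\nu$ decreasing.
For $p_0\le p<q<+\infty$ there is a continuous function $c_*$ on $(0,+\infty)$
such that
\begin{equation}\label{pq}
\|\NN(t,s)f\|_{q,t}+\|\nabla\NN(t,s)f\|_{q,t}\le
c_*(\tau)\big(\|f\|_{p,s}+\xi_0\big)
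\end{equation}
for all $f\in L^p(\Rd,\mu_s)$ and $I\ni s<t$.
\end{thm}

\begin{proof}
Take $m=(1+p)/2$ and $K=\kappa_0\tau/\log\frac{q-m}{p-m}$. By Proposition
\ref{gross} and Corollary \ref{transfer},
\[
\|\NN(t,s)f\|_{q,t}\le e^{\omega(m)\tau+\nu(K)(1/p-1/q)}\|f\|_{p,s}+\xi_0E(\tau).
\]
For the gradient use \eqref{last} with $h=\min\{\delta,\tau/2\}$. The resulting
constants are locally bounded in $\tau>0$, and hence have a continuous majorant.
\end{proof}

\subsection{Ultraboundedness}
Let $\varphi_\lambda(x)=e^{\lambda|x|^2}$. The next theorem contains
\cite[Theorem 4.13]{AAL}. No Harnack inequality for $\NN(t,s)$ is required. We
only need Wang's inequality \cite{Wang} for $G(t,s)$, which we derive by the
method of \cite{ATW} and use as in \cite{RW,AngLor}.

\begin{thm}
Assume that $|\nabla G(t,s)\zeta|\le e^{\sigma\tau}G(t,s)|\nabla\zeta|$ for
$\zeta\in C^1_b(\Rd)$ and $I\ni s<t$ $($which implies Hypothesis
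$\ref{gradhyp})$, and that
\[
M(h,\lambda):=\sup_{t-s\ge h}\|G(t,s)\varphi_\lambda\|_\infty<+\infty,
\qquad h,\lambda>0.
\]
Then \eqref{pq} holds with $q=+\infty$ for every $p\in[p_0,+\infty)$.
\end{thm}

\begin{proof}
Let $m=(1+p)/2$, $\ell=p/m>1$, $\zeta\in\DD$ and $u=G(\cdot,s)\zeta$. We write
$G$ for $G(t,s)$.

{\em Step 1.} By the gradient bound and the Cauchy--Schwarz inequality,
\[
e^{-2\sigma(t-r)}\frac{|\nabla u(t)|^2}{u(t)}\le
G(t,r)\frac{|\nabla u(r)|^2}{u(r)},\qquad s<r<t.
\]
Lemma \ref{chain} with $\Phi(u)=u\log u$ therefore gives
\begin{equation}\label{rev}
\Lambda(\tau)\frac{|\nabla G\zeta|^2}{G\zeta}\le
G(\zeta\log\zeta)-G\zeta\log G\zeta,\qquad
\Lambda(\tau)=\kappa_0\int_0^\tau e^{-2\sigma r}dr.
\end{equation}
Fix $x,y\in\Rd$. For $\theta\in[0,1]$ put $\beta=1+\theta(\ell-1)$, and let
$\Psi(\theta)$ and $Z(\theta)$ be the values of $\beta^{-1}\log G(\zeta^\beta)$
and $\beta^{-1}|\nabla\log G(\zeta^\beta)|$ at $x+\theta(y-x)$. By \eqref{rev}
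applied to $\zeta^\beta$,
\[
\Psi'\ge(\ell-1)\Lambda(\tau)Z^2-|x-y|Z\ge-\frac{\lambda(\tau)}{2}|x-y|^2,
\qquad\lambda(\tau)=\frac{1}{2(\ell-1)\Lambda(\tau)}.
\]
Integrating over $[0,1]$, we obtain
$(G\zeta)(x)\le\big(G(\zeta^\ell)(y)\big)^{1/\ell}e^{\lambda(\tau)|x-y|^2/2}$.

{\em Step 2.} By tightness, fix $R$ with $\mu_r(\{|y|\le R\})\ge1/2$ for all
$r\in I$. By \eqref{inv}, $G(\zeta^\ell)(y)\le2\|\zeta\|_{\ell,s}^\ell$ for some
$y$ with $|y|\le R$. Step 1 then gives
\[
G(t,s)\zeta\le2e^{\lambda(\tau)R^2}\|\zeta\|_{\ell,s}\,\varphi_{\lambda(\tau)}.
\]
Use this on the first half of $[s,t]$ and apply $G(t,s+\tau/2)$ to get
\[
\|G(t,s)\zeta\|_\infty\le
2e^{\lambda(\tau/2)R^2}M\big(\tau/2,\lambda(\tau/2)\big)\|\zeta\|_{\ell,s}.
\]
The constant is locally bounded in $\tau>0$, since $M$ is monotone in each
variable. Corollary \ref{transfer} and \eqref{last} finish the proof as in
Theorem \ref{super}.
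\end{proof}

\section{Stability of the null solution}\label{sec5}

The decay estimates of \cite[Theorem 5.1]{AAL} correspond to $m=p$ in
\eqref{dom}. We set $\omega(\infty)=\xi_1$.

\begin{thm}
Let $\xi_0=0$ and $p\in[p_0,+\infty]$. Let $f\in L^p(\Rd,\mu_s)$, or
$f\in C_b(\Rd)$ if $p=+\infty$. Then
\[
\|\NN(t,s)f\|_{p,t}\le e^{\omega(p)\tau}\|f\|_{p,s},\qquad
\|\nabla\NN(t,s)f\|_{p,t}\le
\frac{C_1}{\sqrt\delta}\,e^{\omega(p)(\tau-\delta)}\|f\|_{p,s},
\]
the latter for $\tau\ge\delta$. In particular, the null solution is exponentially
stable if $\omega(p)<0$.
\end{thm}

\begin{proof}
For $p<+\infty$ use Corollary \ref{transfer} with $m=p=q$, where $B=1$ by
\eqref{inv}. For $p=+\infty$ let $m\to+\infty$ in \eqref{dom}. The gradient bound
follows from \eqref{last} with $h=\delta$.
\end{proof}

The assumption $\psi(\cdot,\cdot,0,0)=0$ in \cite[Section 5]{AAL} has to be read
as $\xi_0=0$. Indeed, $\psi=2\tanh u-u$ satisfies \eqref{sign} with
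$(\xi_0,\xi_1,\xi_2)=(2,-1,0)$, and the equation has nonzero constant solutions.

\appendix
\section{Technical results}

For completeness we prove the two known linear facts quoted after Hypothesis
\ref{gradhyp}.

\begin{proof}[Lower bound for the density of $\mu_t$]
By the proof of \cite[Proposition 2.4]{KLL}, $p(t+1,t,x,\cdot)$ has a positive
density $g(x,\cdot)$, which is the increasing limit of the Dirichlet Green
functions of balls. In particular $g(x,\cdot)$ is lower semicontinuous. By
\eqref{inv}, $\mu_t$ has the density $\int_{\Rd}g(x,\cdot)\,\mu_{t+1}(dx)$. This
function is positive and, by Fatou's lemma, lower semicontinuous. Hence it has a
positive infimum on every ball.
\end{proof}

\begin{proof}[Proof of \eqref{smooth}]
This is the standard interpolation along the evolution (compare \cite{LZ}). We
use Lemma \ref{chain} only with $g=0$, a case whose proof does not involve
\eqref{smooth}. Let $p=p_0$, $\tau\le1$, $f\in C^1_b(\Rd)$, $u=G(\cdot,s)f$,
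$v=(u^2+\varepsilon)^{1/2}$ and $P=G(t,s)(v(s)^p)$. Since $p\le2$, the function
$\Phi(u)=v^p$ satisfies $\Phi''\ge p(p-1)v^{p-2}$. The lemma and Jensen's
inequality give, respectively,
\[
\kappa_0p(p-1)\int_s^tG(t,r)\big(v^{p-2}|\nabla u|^2\big)(r)\,dr\le P,
\qquad G(t,r)(v(r)^p)\le P.
\]
By \eqref{grad} and H\"older's inequality, for $s<r<t$,
\[
|\nabla u(t)|^2\le e^{2|\sigma|}\big(G(t,r)|\nabla u(r)|^p\big)^{2/p}
\le e^{2|\sigma|}P^{2/p-1}\,G(t,r)\big(v^{p-2}|\nabla u|^2\big)(r).
\]
Integrating in $r$ and letting $\varepsilon\to0$, we get \eqref{smooth} with
$C_0=e^{|\sigma|}(\kappa_0p(p-1))^{-1/2}$. Any $f\in C_b(\Rd)$ is a bounded
pointwise limit of functions $f_n\in C^1_b(\Rd)$, and
$\nabla G(t,s)f_n\to\nabla G(t,s)f$ pointwise by the interior Schauder estimates
(see the proof of \cite[Proposition 3.1(i)]{KLL}). Finally, for $\tau>1$ write
$G(t,s)=G(t,t-1)G(t-1,s)$ and use Jensen's inequality.
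\end{proof}

\end{document}
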